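\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Mpl}{M_{\text{P}}}
\newcommand{\Lpl}{L_{\text{P}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large \textbf{On the number of soft gravitons in General Relativity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum portrait of black holes rests on the formula $N=M^2/\Mpl^2$ for the number of soft gravitons around a mass $M$. M\"uck derived it from coherent states in Newtonian gravity and conjectured that it survives in General Relativity. Here the coherent state count is extended to the full non-linear theory and made independent of the coordinates. It is proved that $N\geq M^2/\Mpl^2$ on every asymptotically flat slice. Equality holds for all stationary spacetimes that are vacuum near infinity, including rotating black holes. For fields that decay like $1/r$, the excess is calculated exactly, and for slower decay it can be infinite at any given mass. Finally, if the scalar curvature is non-negative, a weak field region of size $L$ contains at most a universal multiple of $ML/\hbar$ quanta.
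\end{abstract}

\paragraph{Introduction}
In the quantum portrait of Dvali and Gomez \cite{DG}, the gravitational field of a mass $M$ consists of
\begin{equation}
\label{N.estimate}
	N=\frac{M^2}{\Mpl^2}
\end{equation}
soft gravitons, which form a critical condensate when the source is a black hole.\footnote{I set $c=1$ and write $\hbar=\Mpl\Lpl$, $G=\Lpl/\Mpl$ and $m=GM$, so that $M/\Mpl=m/\Lpl$.} M\"uck \cite{Mueck1} obtained \eqref{N.estimate} by reading the Newtonian potential as the amplitude of a coherent state, and he found that the wavelength of the quanta is about the size of the source. He conjectured that \eqref{N.estimate} holds in General Relativity and left two problems open. One is to say which field defines the coherent state. The other is to identify a gravitational energy that is bounded by the total mass.

The electromagnetic version of the calculation was later put on a canonical footing, with a photon mass \cite{Mueck2} and in a finite ball \cite{Mueck3}; see also Barnich \cite{Barnich}. For gravity, Casadio, Giugno, Giusti and Lenzi \cite{Casadio} found \eqref{N.estimate} times a logarithm and studied the first post-Newtonian correction. Bose, Mazumdar and Toro\v{s} \cite{Bose} obtained the same scaling with $M$ in the linearized theory. Most recently, Calmet and Hsu \cite{CalmetHsu} constructed the BRST coherent state of the linearized field and stressed that the resulting mode count is not a gauge invariant particle number. I am not aware of a coordinate independent count for non-linear solutions.

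The weakness of the field at large distances does not settle the matter, for two reasons. The number $N$ is determined by the $1/r$ part of the metric, which changes under coordinate transformations. For instance, the squared deviation of the spatial Schwarzschild metric from the flat one is asymptotically $12m^2/r^2$ in isotropic coordinates, but $4m^2/r^2$ in Schwarzschild coordinates. Moreover, the far field need not be Newtonian, because it can contain waves.

In this letter, I remove the first difficulty by minimizing the number of quanta over all coordinates. The second one then decides the fate of the conjecture. Eq.~\eqref{N.estimate} turns out to be a sharp lower bound, Eq.~\eqref{lower}. It is attained by stationary fields, Eq.~\eqref{stationary}, and exceeded by an amount that can be calculated, Eq.~\eqref{exact}, and can be infinite, Eq.~\eqref{growth}. The bound and its saturation also hold for momentum space regulators, Eq.~\eqref{Nw.bound}. The energy problem is answered by Eq.~\eqref{energy.bound}. Let us begin with the definition.

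\paragraph{Coherent States}
A square integrable amplitude $\phi$ defines a coherent state with mean occupation number $N=\int|\phi|^2$ and vacuum probability $|\langle 0|\phi\rangle|^2=e^{-N}$. The prescription of \cite{Mueck1} is to cut off space at a radius $L$ and to take for $\phi$ the canonically normalized potential divided by $\sqrt{\hbar L}$. I apply it to the metric $g$ of an oriented spatial slice $\Sigma$.

Let $\Omega\subset\Sigma$ be a bounded open region, and define its size $L$ by $\operatorname{Vol}\Omega=4\pi L^3/3$. A \emph{gauge} is any map $X:\Omega\to\RR^3$ with square integrable derivatives. It need not be one-to-one, so the topology of $\Omega$ is unrestricted. Let $F$ be the matrix of $\mathrm{d}X$ in an oriented orthonormal frame of $g$, and let $Q\in SO(3)$ be a rotation closest to $F$ in the norm $|A|^2=A_{ij}A_{ij}$. The gravitational field in the gauge $X$ is the symmetric tensor
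\begin{equation}
\label{h.def}
	h=2\left(1-Q^TF\right)~,\qquad |h|=2d~,\qquad d=\dist(F,SO(3))~.
\end{equation}
If the $X^i$ are coordinates in which $g=\delta+\gamma$ with small $\gamma$, then $F=g^{-1/2}$ and $h=\gamma+O(\gamma^2)$. The definition itself requires no expansion. Taking $\phi=h/\sqrt{8\pi\Lpl^2L}$ and minimizing over the gauge, we arrive at
\begin{equation}
\label{N.def}
	N(\Omega)=\inf_X\int_\Omega|\phi|^2\rmd V=\frac{1}{2\pi\Lpl^2L}\,\inf_X\int_\Omega d^2\rmd V~.
\end{equation}
This number depends only on the geometry of $\Omega$, and $e^{-N(\Omega)}$ is the supremum of the vacuum probability over all gauges. As in \cite{Mueck1}, the numerical factor in $\phi$ is a convention. It is chosen once, such that the Newtonian field yields \eqref{N.estimate}.

The minimization of a squared potential along a gauge orbit is familiar from Yang--Mills theory \cite{GSZ}. The last integral in \eqref{N.def} is known as the energy of non-Euclidean elasticity. Maor and Shachar \cite{MaorShachar} evaluated it for small balls in terms of the curvature, and Kupferman and Maor \cite{KupfermanMaor} studied its linearization. I borrow their main tool, the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}. It states that a bounded, connected Lipschitz domain $A\subset\RR^3$ has a constant $C_A$, unchanged by dilations of $A$, such that every $X\in H^1(A,\RR^3)$ satisfies
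\begin{equation}
\label{FJM}
	\min_{Q_0\in SO(3)}\int_A|\partial X-Q_0|^2\rmd^3x\leq C_A\int_A\dist^2(\partial X,SO(3))\rmd^3x~.
\end{equation}

\paragraph{Asymptotically Flat Fields}
From now on, $\Sigma$ is smooth, complete and connected. It has one end and possibly a compact boundary, such as a horizon. We assume that the scalar curvature $R_g$ is integrable and that the end has an oriented chart in which
\begin{equation}
\label{AF}
	g_{ij}=\delta_{ij}+\gamma_{ij}~,\qquad |\gamma|+r|\partial\gamma|+r^2|\partial^2\gamma|\leq Cr^{-\tau}~,\qquad \tfrac12<\tau\leq1~.
\end{equation}
These are the standard conditions under which the ADM mass $M$ of the slice is well defined \cite{ADM,Bartnik}. With $n_i=x_i/r$, it is given by
\begin{equation}
\label{ADM}
	I(r)=\oint_{S_r}\left(\partial_j\gamma_{ij}-\partial_i\gamma_{jj}\right)n_i\rmd A\;\longrightarrow\;16\pi m\qquad(r\to\infty)~.
\end{equation}
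Let $\Omega_L$ be the geodesic ball of radius $L$ around a fixed point, and let $N_L=N(\Omega_L)$. We only need that the $\Omega_L$ increase with $L$ and extend to $r=(1+o(1))L$, so that their size is also $(1+o(1))L$.

It is convenient to rescale to the unit ball $B$, with coordinates $y=x/L$, radius $s=|y|$ and scalar product $\pair{\sigma}{t}=\int_B\sigma_{ij}t_{ij}\rmd^3y$. Put $\gamma_L(y)=L\gamma(Ly)$, extended by zero where the chart is not defined. Denote by $T$ the space of smooth, symmetric, divergence-free tensors with compact support in $B\setminus\{0\}$. The basic estimate is that, for each $\sigma\in T$ and large $L$,
\begin{equation}
\label{key}
	|\pair{\sigma}{\gamma_L}|\leq(1+o(1))\,\|\sigma\|\left(8\pi\Lpl^2N_L\right)^{1/2}+C\left(\frac{\Lpl^2N_L}{L}+L^{1-2\tau}\right)~,
\end{equation}
where $C$ depends on $\sigma$ and on the constant in \eqref{AF}.

To prove it, choose a shell $a<s<b$ with $0<a<b<1$ that contains the support of $\sigma$. For large $L$, the shell $A=\{aL<r<bL\}$ lies in $\Omega_L$. Let $X$ be an arbitrary gauge. On $A$ we have $F=\partial X\,g^{-1/2}$, hence $\dist(\partial X,SO(3))\leq C(d+|\gamma|)$. A constant rotation of $X$ does not change $d$, so we may take $Q_0=1$ in \eqref{FJM}. Then $\xi=X-x$ obeys
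\begin{equation}
\label{xi.bound}
	\int_A|\partial\xi|^2\rmd^3x\leq C\int_A\left(d^2+|\gamma|^2\right)\rmd^3x~.
\end{equation}
The rotation $Q$ closest to $F$ satisfies $|Q-1|\leq2|F-1|$ and $\sym(Q-1)=-\frac12(Q-1)^T(Q-1)$, where $\sym$ denotes the symmetric part. Therefore, $|\sym(F-1)|\leq d+2|F-1|^2$, whatever the size of $F$. Inserting $F-1=\partial\xi-\frac12\gamma+O(|\gamma|^2+|\gamma||\partial\xi|)$ gives
\begin{equation}
\label{pointwise}
	\left|\sym\partial\xi-\tfrac12\gamma\right|\leq d+C\left(|\partial\xi|^2+|\gamma|^2\right)~.
\end{equation}
Now contract $\sym\partial\xi-\frac12\gamma$ with $L^{-2}\sigma(x/L)$ and integrate over $A$. The term with $\xi$ vanishes, because $\sigma$ is divergence-free. By \eqref{pointwise}, \eqref{xi.bound} and the Cauchy--Schwarz inequality,
\[
	\tfrac12|\pair{\sigma}{\gamma_L}|\leq\|\sigma\|\left(\frac1L\int_Ad^2\rmd^3x\right)^{1/2}+\frac{C}{L^2}\left(\int_Ad^2\rmd^3x+L^{3-2\tau}\right)~.
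\]
Since $\mathrm{d}V=(1+o(1))\rmd^3x$ on $A$, the infimum over $X$ yields \eqref{key}.

The mass is detected by the tensors $\sigma_f=(\partial_i\partial_j-\delta_{ij}\Delta)f$, where $f(s)$ is smooth, equal to one near $s=0$ and equal to zero near $s=1$. They belong to $T$, and an integration by parts shows that
\begin{equation}
\label{mass.pairing}
	\pair{\sigma_f}{\gamma_L}=-\int_0^1f'(s)\,I(Ls)\rmd s\;\longrightarrow\;16\pi m~.
\end{equation}
A similar smearing of the ADM flux is used in \cite{BG}. The optimal profile is $f=(1-s)^2$, for which $\sigma_f$ becomes
\begin{equation}
\label{sigma.star}
	\sigma_*=\left(\frac4s-4\right)n_in_j+\left(\frac2s-4\right)(\delta_{ij}-n_in_j)~,
\end{equation}
with
\[
	\|\sigma_*\|^2=4\pi\int_0^1\left[(4-4s)^2+2(2-4s)^2\right]\rmd s=32\pi~.
\]
This tensor is a limit of admissible $\sigma_f$. Indeed, cutting off $f-1$ within a distance $\epsilon$ of $s=0$, and $f$ within a distance $\epsilon$ of $s=1$, changes $\sigma_*$ by a tensor of squared norm $O(\epsilon)$.

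Suppose that $\liminf N_L$ is finite, and take the limit in \eqref{key} along a sequence that attains it. The last term disappears, because $\tau>\frac12$. Letting then $\sigma_f\to\sigma_*$, we get $(16\pi m)^2\leq32\pi\cdot8\pi\Lpl^2\liminf N_L$. Thus, \emph{every asymptotically flat slice satisfies}
\begin{equation}
\label{lower}
	\liminf_{L\to\infty}N_L\geq\frac{M^2}{\Mpl^2}~.
\end{equation}

Two features of this bound deserve mention. First, it needs no symmetry, no energy condition and no information about the interior. Second, the infimum over gauges is taken before the limit. Hence, it cannot be evaded by coordinates that depend on the cut-off, oscillate rapidly or violate the fall-off conditions.

\paragraph{Stationary Fields}
For $\tau=1$, the bound can be improved to an identity. Let $\Pi$ be the orthogonal projection of square integrable symmetric tensors on $B$ onto the closure of $T$. We first check that $\Pi$ removes precisely the pure gauge fields,
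\begin{equation}
\label{kernel}
	\ker\Pi=\left\{\sym\partial\xi:\ \xi\in H^1(B,\RR^3)\right\}~.
\end{equation}
Such fields are clearly orthogonal to $T$. For the converse, let $\mathcal{G}$ be the linearized Einstein operator in three dimensions. It is formally self-adjoint and its values are divergence-free. Thus, $T$ contains the space $T_0$ of tensors $\mathcal{G}\chi$ with $\chi$ smooth and compactly supported in $B\setminus\{0\}$. If $t$ is orthogonal to $T_0$, then $\mathcal{G}t$ is supported at the origin. It lies in $H^{-2}$, which excludes derivatives of the delta function, so $\mathcal{G}t=c_{ij}\delta^3(y)$. Its divergence vanishes, whence $c_{ij}=0$. On a ball, a square integrable symmetric tensor with vanishing linearized curvature is of the form $\sym\partial\xi$ with $\xi\in H^1$ \cite{Ciarlet}. This proves \eqref{kernel} and shows that $T_0$ and $T$ have the same closure.

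By \eqref{AF} with $\tau=1$, the tensors $\gamma_L$ are bounded by $C/s$ and equicontinuous away from the origin. Every sequence $L\to\infty$ therefore has a subsequence along which $\gamma_L$ converges in norm to some $\gamma_\infty$. Let us work along such a subsequence.

For a smooth vector field $\xi$ on $\RR^3$, take $X=x+\xi(x/L)$ in the end and multiply it by a fixed cut-off function that vanishes in the compact core. The core then contributes $O(1)$ to $\int d^2\rmd V$. In the end, for $r<2L$,
\[
	F=1+\frac1L\left(\partial\xi-\tfrac12\gamma_L\right)(x/L)+O(r^{-2})~.
\]
Using $\dist(1+Y,SO(3))=|\sym Y|+O(|Y|^2)$, we find
\[
	\int_{\Omega_L}d^2\rmd V=\frac L4\,\|\gamma_\infty-2\sym\partial\xi\|^2+o(L)~.
\]
Smooth fields are dense in $H^1(B,\RR^3)$, so \eqref{kernel} gives $\limsup8\pi\Lpl^2N_L\leq\|\Pi\gamma_\infty\|^2$. In particular, $N_L$ is bounded. Passing to the limit in \eqref{key} and maximizing over $\sigma\in T$ with $\|\sigma\|=1$ gives the opposite inequality for the lower limit. Hence, $8\pi\Lpl^2N_L\to\|\Pi\gamma_\infty\|^2$.

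It remains to split off the Schwarzschild field $\gamma_S=2m\delta_{ij}/s$. From \eqref{sigma.star}, one verifies that
\[
	\gamma_S=\frac m2\,\sigma_*+m\,\partial_i\partial_j(s+s^2)~.
\]
The last term is pure gauge, so $\Pi\gamma_S=\frac m2\sigma_*$, which has squared norm $8\pi m^2$. By \eqref{mass.pairing}, $\pair{\sigma_*}{\gamma_\infty}=16\pi m=\pair{\sigma_*}{\gamma_S}$. This means that $\Pi(\gamma_\infty-\gamma_S)$ is orthogonal to $\Pi\gamma_S$, and their squared norms add. As the original sequence was arbitrary, \emph{every slice with $\tau=1$ satisfies}
\begin{equation}
\label{exact}
	N_L=\frac{M^2}{\Mpl^2}+\frac{\|\Pi(\gamma_L-\gamma_S)\|^2}{8\pi\Lpl^2}+o(1)~.
\end{equation}

The second term has a simple geometric meaning. By the compactness used above and the density of $T_0$, it tends to zero if and only if $\mathcal{G}\gamma_L\to\mathcal{G}\gamma_S$ as distributions on $B\setminus\{0\}$. On compact subsets, $\mathcal{G}\gamma_L$ differs by $O(1/L)$ from the rescaled Einstein tensor of $g$, which is equivalent to the Ricci tensor. Consequently, \emph{for $\tau=1$, $N_L$ tends to $M^2/\Mpl^2$ if and only if}
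\begin{equation}
\label{criterion}
	L^3R_{ij}(Ly)\;\longrightarrow\;\frac{m}{s^3}\left(\delta_{ij}-3n_in_j\right)
\end{equation}
\emph{as distributions on $B\setminus\{0\}$.} In words, the tidal field at infinity must be that of Schwarzschild.

Now consider an asymptotically flat spacetime that is stationary and vacuum near spatial infinity. Beig and Simon \cite{BeigSimon} showed that there are coordinates adapted to the Killing vector in which the slices of constant time have
\begin{equation}
\label{AS}
	\gamma_{ij}=\frac{2m}{r}\,\delta_{ij}+O(r^{-2})~,
\end{equation}
with the corresponding decay of the derivatives. Then $\gamma_L\to\gamma_S$, and \eqref{exact} gives
\begin{equation}
\label{stationary}
	\lim_{L\to\infty}N_L=\frac{M^2}{\Mpl^2}~.
\end{equation}
This proves the conjecture of \cite{Mueck1} for stars of any shape and compactness and for Kerr black holes. The result also holds for Kerr--Newman and for Brill--Lindquist data with any number of holes, which satisfy \eqref{AS} by inspection.

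\paragraph{Gravitational Waves}
Without stationarity, the conjecture is false. Choose a non-zero, trace-free $\sigma\in T$ supported in $\frac12<s<1$. The linearized Cotton--York tensor of a generic symmetric tensor supported in this shell will do. For $\frac12<\tau<1$ and small $\epsilon>0$, put
\begin{equation}
\label{waves}
	\bar g=\delta+\bar\gamma~,\qquad\bar\gamma(x)=\epsilon\sum_{p=0}^\infty2^{-p\tau}\,\sigma(2^{-p}x)
\end{equation}
on $\RR^3$. The terms have disjoint supports, and $\partial^k\bar\gamma=O(\epsilon r^{-\tau-k})$ for all $k$. For $0<\tau<1$, the flat Laplacian is an isomorphism between the weighted H\"older spaces $C^{2,\alpha}_{-\tau}$ and $C^{0,\alpha}_{-\tau-2}$ \cite{LeeParker}. For small $\epsilon$, the same is true of $8\Delta_{\bar g}-R_{\bar g}$. We can therefore solve $(8\Delta_{\bar g}-R_{\bar g})(1+v)=0$ with a small $v\in C^{2,\alpha}_{-\tau}$. The metric $g=(1+v)^4\bar g$ is smooth, has $R_g=0$ and satisfies \eqref{AF}. Together with vanishing extrinsic curvature, it solves the vacuum constraints.

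In $\gamma=\bar\gamma+4v\delta+O(r^{-2\tau})$, the second term is orthogonal to the trace-free $\sigma$. Hence, for $L=2^p$,
\begin{equation}
\label{wave.pairing}
	\pair{\sigma}{\gamma_L}=\epsilon\,\|\sigma\|^2L^{1-\tau}+o(1)~.
\end{equation}
One of the two terms in \eqref{key} that contain $N_L$ must be of at least this order. In either case,
\begin{equation}
\label{growth}
	N_L\geq cL^{2-2\tau}
\end{equation}
for some $c>0$ and large $p$. The infimum in \eqref{N.def} increases with $\Omega$, so \eqref{growth} extends to all large $L$ with a smaller $c$. Since $g$ is not flat, its mass is positive by the positive mass theorem, and a rescaling gives it any positive value. Thus, \emph{for every $M>0$ and $0<\beta<1$, there are smooth vacuum data on $\RR^3$ of mass $M$ for which $N_L$ grows at least like $L^\beta$.} The mechanism is that of the usual infrared catastrophe: the energies of the shells in \eqref{waves} are summable, but their occupation numbers are not.

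Even for $1/r$ decay, the second term in \eqref{exact} can dominate. Take $\tau=1$ in \eqref{waves}. The part of $R_{\bar g}$ linear in the transverse, trace-free $\bar\gamma$ vanishes, so $R_{\bar g}=O(\epsilon^2(1+r)^{-4})$. Solving for $v$ in $C^{2,\alpha}_{-3/4}$, one finds $\Delta v=O(\epsilon^2(1+r)^{-15/4})$. It follows that $v=O(\epsilon^2/r)$, with the corresponding decay of two derivatives, and that $m=O(\epsilon^2)$. On the other hand, \eqref{wave.pairing} and \eqref{key} give $\liminf\Lpl^2N_L\geq c\,\epsilon^2$ with $c$ independent of $\epsilon$. The ratio of $N_L$ to $M^2/\Mpl^2$ can therefore be made arbitrarily large.

\paragraph{Momentum Space}
One may ask how much of this depends on the sharp cut-off and on the normalization of $\phi$. Let us compare with the momentum space counts of \cite{Mueck2,Casadio,CalmetHsu}. In a chart satisfying \eqref{AF}, extend $\gamma$ smoothly to $\RR^3$. Since $\partial\gamma$ is square integrable, the Fourier transform $\hat\gamma$ is a function for $k\neq0$. Define
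\begin{equation}
\label{Nw.def}
	N_w=\frac1{64\pi\Lpl^2}\int\frac{\mathrm{d}^3k}{(2\pi)^3}\,w(kL)\,k\,|\hat\gamma|^2~,\qquad c_w=\int_0^\infty w(\kappa)\,\frac{\mathrm{d}\kappa}{\kappa}~,
\end{equation}
where the regulator $w$ satisfies $0\leq w(\kappa)\leq C/\kappa$ and $c_w<\infty$. The prefactor is not adjustable here. For $w=1$ and transverse, trace-free $\gamma$, \eqref{Nw.def} would be the ordinary graviton number of a time-symmetric wave.

The linearized scalar curvature $S=\partial_i\partial_j\gamma_{ij}-\Delta\gamma_{ii}$ differs from $R_g$ by $O(r^{-2-2\tau})$ and is therefore integrable. So $\hat S$ is bounded and continuous, and $\hat S(0)=16\pi m$ by \eqref{ADM}. This is the identification of the mass with the monopole of the transverse trace of $\gamma$ in \cite{ADM}. With $P_{ij}=\delta_{ij}-k_ik_j/k^2$, we have $\hat S=k^2P_{ij}\hat\gamma_{ij}$, and hence $|\hat\gamma|^2\geq|\hat S|^2/(2k^4)$. Substituting $k=\kappa/L$ and using dominated convergence, we obtain, \emph{in every asymptotically flat chart,}
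\begin{equation}
\label{Nw.bound}
	\liminf_{L\to\infty}N_w\geq\frac{c_w}{\pi}\,\frac{M^2}{\Mpl^2}~.
\end{equation}
If \eqref{AS} holds, the bound is attained. In the chart $x'=(1+\frac{m}{2r})x$, the field is $m(\delta_{ij}+n_in_j)/r'$ plus a square integrable remainder. The first term has the Fourier transform $8\pi mP_{ij}/k^2$ and gives exactly the right hand side of \eqref{Nw.bound}. The remainder has $N_w=O(1/L)$, because $k\,w(kL)\leq C/L$, so it drops out in the limit.

The photon number $\int\frac{\mathrm{d}^3k}{(2\pi)^3}\,w\,|\hat{\mathbf{E}}|^2/(2\hbar k)$ of a Coulomb field is $c_wq^2/(4\pi^2\hbar)$. For $q^2=4\pi GM^2$, it coincides with the right hand side of \eqref{Nw.bound}. Thus, for stationary fields and every such regulator, the minimum over charts reproduces the electrostatic analogy including its numerical factor. The choice $w=\kappa^3/(1+\kappa^2)^2$ returns the value $q^2/(16\pi\hbar)$ of \cite{Mueck2}, and a sharp window returns the logarithmic law of \cite{Casadio,CalmetHsu}.

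\paragraph{Gravitational Energy}
Assume now that $R_g\geq0$, as is the case on a maximal slice with non-negative energy density. Let $\Sigma$ be the exterior region, outside all compact minimal surfaces. It is diffeomorphic to $\RR^3$ minus finitely many balls, possibly none, and its boundary is minimal. There are harmonic functions $X^a$ on $\Sigma$, with Neumann boundary conditions, that are asymptotic to the coordinates $x^a$ and satisfy $\partial X\to1$. Bray, Kazaras, Khuri and Stern \cite{BKKS} proved that, for each unit vector $\nu\in\RR^3$, the function $u_\nu=\nu_aX^a$ obeys
\[
	16\pi m\geq\int_\Sigma\left(\frac{|\nabla^2u_\nu|^2}{|\nabla u_\nu|}+R_g|\nabla u_\nu|\right)\rmd V~.
\]
I take the average of the first term as the gravitational energy,
\begin{equation}
\label{E.def}
	E=\frac1{16\pi G}\oint\frac{\mathrm{d}^2\nu}{4\pi}\int_\Sigma\frac{|\nabla^2u_\nu|^2}{|\nabla u_\nu|}\rmd V\leq M~.
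\end{equation}
It has the expected weak field limits. For transverse, trace-free $\gamma$, one has $\nabla_i\nabla_jX^a=-\Gamma^a_{ij}$ to first order, and $E$ reduces to the wave energy $\int|\partial\gamma|^2/(64\pi G)$. For a Newtonian field, $\gamma=-2\Phi\delta$, one has
\[
	\nabla_i\nabla_jX^a=\partial_i\partial_j\partial_a\Delta^{-1}\Phi+\delta_{ai}\partial_j\Phi+\delta_{aj}\partial_i\Phi-\delta_{ij}\partial_a\Phi~,
\]
whose squared norm integrates to $10\int|\partial\Phi|^2$. Then $E$ is $5/3$ times the Newtonian field energy, and a shell of radius $R$ has $E/N=5\hbar/(6R)$.

What has to be shown is that $E$ controls the number of quanta beyond this approximation. Let $d$ be the quantity \eqref{h.def} in the harmonic gauge $X$, and call $W=\{d<\frac14\}$ the weak field region. Its complement is compact, and Dong and Song \cite{DongSong} showed that it can be enclosed by a surface whose area is at most a universal multiple of $m^2$.

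On the larger set $U=\{d<\frac12\}$, the singular values $\lambda_1\leq\lambda_2\leq\lambda_3$ of $F$ lie between $\frac12$ and $\frac32$. Hence, $X$ is a local diffeomorphism on $U$, and $g_0=X^*\delta$ is a flat metric there. On $\partial\Sigma$, the matrix $F$ annihilates the normal, so $d\geq1$. In a parallel frame along a curve, $d$ is a function of $F$ with Lipschitz constant one, which gives $|\nabla d|^2\leq\sum_a|\nabla^2X^a|^2$. This sum is three times the average of $|\nabla^2u_\nu|^2$, and $|\nabla u_\nu|\leq\frac32$ on $U$. Therefore,
\begin{equation}
\label{grad.d}
	\int_U|\nabla d|^2\rmd V\leq72\pi GE~.
\end{equation}

Next, we need a Sobolev inequality on $U$. The map $X$ may fail to be one-to-one, so, adapting an idea of \cite{DongSong}, we sum over its sheets. For a Lipschitz function $\eta$ with compact support in $U$, define on $\RR^3$
\[
	\psi(z)=\Big(\sum_{p\in U,\ X(p)=z}\eta(p)^2\Big)^{1/2}~.
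\]
Locally, only finitely many sheets contribute, so $\psi$ is Lipschitz with compact support. It satisfies $\psi^6\geq\sum\eta^6$ and, by the Cauchy--Schwarz inequality, $|\partial\psi|^2\leq\sum|\nabla\eta|_0^2$, where the subscript refers to $g_0$. The Euclidean inequality $K(\int\psi^6)^{1/3}\leq\int|\partial\psi|^2$, with $K=3(\pi/2)^{4/3}$ \cite{Talenti}, thus holds for $\eta$ in the metric $g_0$. To return to $g$, note that $\mathrm{d}V\leq8\rmd V_0$ and
\[
	|\nabla\eta|_0^2\rmd V_0\leq\frac{\lambda_2\lambda_3}{\lambda_1}\,|\nabla\eta|^2\rmd V\leq\frac92\,|\nabla\eta|^2\rmd V~.
\]
Hence, $(\int\eta^6\rmd V)^{1/3}\leq\frac9K\int|\nabla\eta|^2\rmd V$.

Apply this to the positive part of $\min(d,\frac12-d)-\epsilon$. Its support is compact in $U$, because $d\to0$ at infinity and $d\geq1$ on $\partial\Sigma$. Letting $\epsilon\to0$ and using \eqref{grad.d}, we get
\begin{equation}
\label{L6}
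	\left(\int_Wd^6\rmd V\right)^{1/3}\leq\frac{648\pi}{K}\,GE~.
\end{equation}
Finally, use $X$ as a trial gauge in \eqref{N.def}. By H\"older's inequality and \eqref{L6}, a region $\Omega\subset W$ of size $L$ has $N(\Omega)\leq324\,(4\pi/3)^{2/3}K^{-1}EL/\hbar$. The numerical factor is less than $154$. Thus, \emph{every bounded open region $\Omega\subset W$ of size $L$ satisfies}
\begin{equation}
\label{energy.bound}
	N(\Omega)\,\frac\hbar L\leq154\,E\leq154\,M~.
\end{equation}

This bound has three consequences. First, if each quantum in $\Omega$ is assigned the de~Broglie energy $\hbar/L$, their total energy cannot exceed a universal multiple of the mass, whatever the shape and position of $\Omega$. I do not claim that the constant is optimal. Second, the power of $L$ is optimal. The derivation of \eqref{growth} used only a distant shell, which lies in $W$, and $2-2\tau$ can be arbitrarily close to one. Third, for $M>0$, the energy in \eqref{energy.bound} may be divided by the total number \eqref{lower}, which gives
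\begin{equation}
\label{E.average}
	\limsup_{L\to\infty}\frac E{N_L}\leq\frac\hbar{GM}~.
\end{equation}
The mean wavelength $\hbar N/E$ is therefore never shorter than half the gravitational radius $2GM$. In the Newtonian calculation, by contrast, it goes to zero with the size of the source.

\paragraph{Conclusions}
The coherent state count of \cite{Mueck1} has a coordinate independent extension to General Relativity, and with it the status of $N=M^2/\Mpl^2$ can be decided. The formula is exact for stationary spacetimes that are vacuum near infinity. In general, it gives the smallest number of quanta compatible with the mass. For fields decaying like $1/r$, the excess measures the departure of the asymptotic tidal field from that of Schwarzschild, and soft waves can make it arbitrarily large. On exterior regions with non-negative scalar curvature, there is a gravitational energy that lies below the mass, bounds the number of quanta in each weak field region, and keeps their mean wavelength above $GM$.

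These results concern the classical field that labels the coherent state. Only the spatial metric has been counted, in the same way as only the potential was counted in \cite{Mueck1}. I have not constructed states of interacting quantum gravity, and nothing here shows that the gravitons of a black hole condense. It remains open whether the constant in \eqref{energy.bound} can be made sharp, and whether a suitable version of the bound then singles out black holes.

\end{document}
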